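# Local limit theorems and higher-order Poisson approximation for subgraph counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmer and Kopparty conjectured that the number of copies of a connected graph $H$ in $G(n,p)$ satisfies a local central limit theorem whenever it satisfies a central limit theorem. In the sparse range this was known only for cliques. We show that the conjecture is false for every unbalanced graph and for a regular graph, and we give a corrected criterion. For a class containing all connected graphs on at most eight vertices, the criterion is necessary and sufficient. For every connected graph, a slightly stronger form of it yields mod-Poisson expansions of every order in total variation. In particular, the conjecture holds for $p\le1/2$ for all trees and all connected vertex-transitive or edge-transitive graphs, and it holds for every connected $H$ when $n^{-1/m_2(H)}\le p\le 1/2$.

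## 1. Introduction

Méliot, Nikeghbali and Visentin [MNV], following [CDMN], proved higher-order Chen–Stein inequalities: adding explicit correction terms to a Poisson law improves the total variation error to any desired order. Their applications to dependent variables use an asymptotic product formula for the generating function. No such formula is available for a standard test case of the Chen–Stein method, subgraph counts in a random graph. For general subgraph counts, even the first-order approximation of point probabilities has been open.

Fix a connected graph $H$ with $v\ge2$ vertices and $h$ edges, and let $p=p(n)\le 1/2$. Let $X$ be the number of unlabelled copies of $H$ in $G=G(n,p)$, with mean $\mu$ and variance $\sigma^2$. For $F\subseteq H$ put
$$\Psi_F=n^{v(F)}p^{e(F)},\qquad \Phi=\min_{e(F)\ge1}\Psi_F .$$
Ruciński [Ru] proved that $X$ is asymptotically normal exactly when $\Phi\to\infty$. Equivalently, $p\gg n^{-1/m(H)}$, where $m(H)=\max_F e(F)/v(F)$. **We assume $\Phi\to\infty$ throughout.** The *local central limit theorem* (LCLT) is the statement
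$$\sup_{k\in\mathbb Z}\Big|\sigma\,\mathbb P(X=k)-\tfrac1{\sqrt{2\pi}}e^{-(k-\mu)^2/2\sigma^2}\Big|\to0 .$$
Gilmer and Kopparty [GK] conjectured that it always holds. The following cases were known.

- **Triangles.** Constant $p$ is due to [GK], the range $n^{-1}\ll p=O(n^{-1/2})$ to Röllin and Ross [RR], and the remaining range to Araújo and Mattos [AM].
- **Constant $p$.** Berkowitz [Be] treated cliques. Sah and Sawhney [SS] treated all connected $H$, with error $n^{-1/2+o(1)}$.
- **Cliques.** Cohen Antonir, Hoshen and Zhukovskii [CHZ] recently covered all $n^{-1/m(H)}\ll p\le1/2$.

In addition, the Chen–Stein method gives Poisson approximation near the threshold when $H$ is *strictly balanced*, meaning that only $F=H$ attains $m(H)$; see [BHJ, Chapter 5].

### Results

Call $F\subseteq H$ **closed** if it is connected, has an edge, and satisfies $\Psi_{F'}>\Psi_F$ whenever $F\subsetneq F'\subseteq H$. The **levels** $L_1<L_2<\cdots$ are the distinct values of $\Psi_F$ on closed subgraphs. The first level is $\Phi$ and the last is $\Psi_H$. Our criterion is that each level should be small compared with the square of the previous one.

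Put $d=\lfloor\mu-\sigma^2\rfloor$ and $\lambda=\mu-d$. Define numbers $b_s$ and signed measures $\nu_r$ on $\mathbb Z$ by
$$e^{-\lambda z}\,\mathbb E(1+z)^{X-d}=\sum_{s\ge0}b_sz^s,\qquad 
\widehat\nu_r(t)=e^{idt+\lambda(e^{it}-1)}\sum_{s=0}^r b_s(e^{it}-1)^s .$$
These are the approximation schemes of [MNV] for $X-d$, translated back by $d$. In particular, $\nu_0$ is a translated Poisson law.

**Theorem 1.** *Suppose that, for some fixed $\varepsilon>0$,*
$$L_{i+1}\le L_i^2\,\Phi^{-\varepsilon}\quad\text{for all consecutive levels.}\tag{1}$$
*Then for every fixed $r\ge0$,*
$$\sum_k|\mathbb P(X=k)-\nu_r(k)|+\sigma\sup_k|\mathbb P(X=k)-\nu_r(k)|=O\big(\Phi^{-\lceil (r+1)/3\rceil/2}\big).$$
*In particular, the LCLT holds with error $O(\Phi^{-1/2})$.*

This improves the known error terms even for cliques. For constant $p\le 1/2$, the error in the LCLT is $O(1/n)$.

**Corollary 2.** *Condition (1) holds in each of the following cases.*

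*(a) $H$ is arbitrary and $np\le\Phi^{1-\varepsilon}$. This includes all $p\ge n^{-1/m_2(H)}$, where $m_2(H)=\max_{v(F)\ge3}\frac{e(F)-1}{v(F)-2}$.*

*(b) $H$ is vertex-transitive, is edge-transitive, or has at most one cycle, with no further condition on $p$.*

*(c) $H$ is strictly balanced and $p\le n^{-1/m(H)+\delta}$, for some $\delta=\delta(H)>0$.*

Part (b) proves the conjecture, for $p\le 1/2$, for trees, cycles, complete bipartite graphs and all connected Cayley graphs. In general the conjecture is false.

**Theorem 3.** *(a) If $H$ is unbalanced, that is, $h/v<m(H)$, then there is $\delta>0$ such that the LCLT fails whenever $n^{-1/m(H)}\ll p\le n^{-1/m(H)+\delta}$.*

*(b) There is a connected $6$-regular graph for which the LCLT fails at $p=n^{-0.33}$.*

*In both cases $\sigma\max_k\mathbb P(X=k)\to\infty$ and $d_{\rm TV}(X,\nu_0)\to1$.*

Connected regular graphs are strictly balanced. So by Corollary 2, as $p$ increases, the LCLT for the graph in (b) holds, then fails, then holds again.

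Call $H$ **single-cored** if it does not contain two vertex-disjoint connected subgraphs, each with more edges than vertices, with no edge of $H$ between them. Every connected graph on at most eight vertices is single-cored, because each such subgraph needs four vertices and a further vertex is needed to connect them. Complete multipartite graphs and cliques with trees attached are also single-cored.

**Theorem 4.** *If $H$ is single-cored, the LCLT holds if and only if $L_{i+1}=o(L_i^2)$ for all consecutive levels.*

For example, let $H$ be $K_4$ with a pendant edge. The central limit theorem holds for $p\gg n^{-2/3}$, but the LCLT holds if and only if $p\gg n^{-3/5}$, that is, $np=o(\Phi)$. Thus $\varepsilon$ cannot be dropped in Corollary 2(a).

We do not give a complete classification when $H$ is not single-cored and (1) fails, and we do not treat $p>1/2$.

### Method

The main estimate, Proposition 9, says that each closed $F$ forces $\mathbb Ee^{itX}$ to be very small for $\Psi_F^{1/2}\ll|t|\mu\ll\Psi_F$. Condition (1) makes these ranges overlap.

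We use Janson's orthogonal decomposition [Ja] and, as in [Be, SS, AM, CHZ], Cauchy–Schwarz decoupling. The difficulty for general $H$ is that decoupling along $F$ leaves other terms, which can be larger than the term one wants. We therefore decouple only along a term of top size, where the cancellation is exact.

The new ingredient is a descent. Assuming that the characteristic function is not small, we repeatedly remove all top terms while keeping it from becoming small. A linear invariant, built by Möbius inversion, is almost preserved at each step. It starts nonzero and ends at zero, which is a contradiction.

The counterexamples come from a lattice effect. Similar effects were found for arithmetic progressions in [BSS] and for a disconnected graph in [SS].

### Conventions

All objects depend on $n$. A bound $\le\Phi^{o(1)}$ means $\le\Phi^\gamma$ for large $n$, for every fixed $\gamma>0$. The symbols $\Phi^{\pm\Omega(1)}$ stand for $\Phi^{\pm\gamma}$ with some fixed $\gamma>0$. Such bounds are uniform over the graphs under discussion. All statements apply equally along subsequences. Positive constants $c,C$ may change from line to line.

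## 2. Preliminaries

Subgraphs may be empty or have isolated vertices. Since $\Phi\le n^2$,
$$\Psi_{A\cup B}\Psi_{A\cap B}=\Psi_A\Psi_B,\qquad \Psi_A\ge\Phi^{1/2}\quad\text{for }\emptyset\ne A\subseteq H.\tag{2}$$

**Lemma 5.** *Every connected $J\subseteq H$ with an edge lies in a closed subgraph $\bar J$ such that $\Psi_{\bar J}\le\Psi_J$ and $\bar J\subseteq K$ for every closed $K\supseteq J$.*

*Proof.* Among the subgraphs containing $J$ that minimise $\Psi$, let $\bar J$ be maximal under inclusion. It is connected, since deleting a component not containing $J$ would decrease $\Psi$. By maximality it is closed. If $K\supseteq J$ is closed, then $\Psi_{K\cup\bar J}=\Psi_K\Psi_{\bar J}/\Psi_{K\cap\bar J}\le\Psi_K$, so $K\cup \bar J=K$. ∎

### Rooted graphs

Let $W\subset[n]$ with $|W|\le\Phi^{o(1)}$. A **$W$-graph** $U$ has as vertices the set $W$ together with at most $v$ *free* vertices. It has at most $h$ edges, none inside $W$. Its subgraphs are understood to contain $W$. The words "empty" and "connected", the number $v(U)$, and the power of $n$ in $\Psi_U$ all refer to the free vertices. A subgraph of $H$ is regarded as a $W$-graph with no edges to $W$. Put
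$$\omega(U)=\max_{J\subseteq U}\Psi_J^{-1}\ge1 .$$

Let $x_e$ be the indicator of $e\in G$. Averaging over injections $\phi$ of the free vertices into $[n]\setminus W$, extended by the identity on $W$, define
$$Y_U=\operatorname{Avg}_\phi\prod_{f\in E(U)}\frac{x_{\phi(f)}}p,\qquad R_U=\operatorname{Avg}_\phi\prod_{f\in E(U)}\Big(\frac{x_{\phi(f)}}p-1\Big).$$
When a graph indexes $Y$ or $R$, we delete its isolated free vertices. We also identify graphs that are isomorphic by a map fixing $W$ pointwise. There are then at most $\Phi^{o(1)}$ graphs.

Let $\mu_U\asymp\Psi_U$ be the expected number of copies of $U$. Then $\mu_UY_U$ is the number of copies, so it is an **integer**. With sums over subsets of the edges,
$$Y_U=\sum_{J\subseteq U}R_J,\qquad R_U=\sum_{J\subseteq U}(-1)^{e(U)-e(J)}Y_J.\tag{3}$$
Non-isomorphic graphs $J$ give orthogonal $R_J$, and $\mathbb ER_J^2\asymp1/\Psi_J$. In particular $\sigma\asymp\mu\Phi^{-1/2}\ge c\Phi^{1/2}$.

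We write $\kappa_j$ for cumulants. The estimate (b) below is classical; see [JŁR, Chapter 6].

**Lemma 6.** *(a) For every $W$-graph $U$ and even $q\ge2$, we have $\|R_U\|_q\le Cq^v(\omega(U)/\Psi_U)^{1/2}$.*

*(b) For $j\ge2$, we have $|\kappa_j(X)|\le j^{Cj}\sigma^j\Phi^{-(j-2)/2}$.*

*(c) There is $\gamma=\gamma(H)\in(0,1/10)$ with the following property. Let $W=\emptyset$. Let $V$ be either $(X-\mu)/\sigma$, or a variance-one linear combination of the $R_J$ over connected $J\subseteq H$ with an edge. Put $m=2\lceil\Phi^{3\gamma}\rceil$. Then $\sum_{j=3}^m|\kappa_j(V)|m^{j/2}=O(\Phi^{-\gamma})$, and for $|s|\le\Phi^\gamma$,*
$$\mathbb Ee^{isV}=\exp\Big(\sum_{j=2}^m\frac{\kappa_j(V)(is)^j}{j!}\Big)+O(e^{-m})=e^{-s^2/2}+O(\Phi^{-\gamma}).$$

*Proof.* (a) Expand $\mathbb E[R_{U_1}\cdots R_{U_q}]$ according to the pattern of coincidences among the $q$ injections. There are at most $(vq)^{vq}$ patterns. A pattern with union $\Gamma$ contributes at most $C^q\Psi_\Gamma/\prod_i\Psi_{U_i}$ in absolute value. It contributes zero unless every edge, and hence every free vertex, is covered at least twice.

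In that case let $I_i$ be the part of $U_i$ covered both by an earlier graph and by a later graph. An edge or free vertex covered $k$ times lies in exactly $k-2$ of the $I_i$. Hence
$$\Psi_\Gamma^2=\prod_i\Psi_{U_i}/\Psi_{I_i}.\tag{4}$$
The contribution is therefore at most $C^q\prod_i(\Psi_{U_i}\Psi_{I_i})^{-1/2}$, which proves (a).

(b) Expand $\kappa_j(Y_H)$ in the same way. By the moment–cumulant formula, a pattern contributes at most $j^{Cj}\Psi_\Gamma/\Psi_H^j$. It contributes zero unless the copies can be ordered so that each one after the first shares an edge with an earlier one. In that case $\Psi_\Gamma\le\Psi_H^j\Phi^{-(j-1)}$ by (2). Now use $\sigma\asymp\mu\Phi^{-1/2}$.

(c) We first show that
$$|\kappa_j(V)|\le j^{Cj}\Phi^{-j/(12v)}\qquad(j\ge3).\tag{5}$$
For the first choice of $V$ this follows from (b).

For the second, the coefficient of $R_J$ is $O(\Psi_J^{1/2})$. Only patterns with $\Gamma$ connected and every edge covered at least twice contribute. By (4), each contributes at most $j^{Cj}\prod_i\Psi_{I_i}^{-1/2}$.

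In such a pattern, every $U_i$ has a vertex covered at least three times. Suppose not, and let $U_{i'}$ share a vertex with $U_i$. Every edge of $\Gamma$ at that vertex must lie in both graphs, so its other end is again shared. By connectedness, every vertex of $\Gamma$ is covered by exactly these two graphs, contradicting $j\ge3$.

If vertex $u$ is covered $k_u$ times, then $\sum_iv(I_i)=\sum_u(k_u-2)\ge\frac13\sum_{k_u\ge3}k_u\ge j/3$. So at least $j/(3v)$ of the $I_i$ are nonempty, and (2) gives (5).

For small $\gamma$, (5) gives the stated bound on the sum of cumulants. The entire function $\exp(\sum_{j=2}^m\kappa_j(V)z^j/j!)$ is then bounded by $e^m$ on $|z|=\sqrt m$. Its $k$th Taylor coefficient thus has modulus at most $e^mm^{-k/2}$, and it equals $\mathbb EV^k/k!$ for $k\le m$. Since $m$ is even, its value at $is$ and $\mathbb Ee^{isV}$ both differ from their common Taylor polynomial of degree $m-1$ by $O(e^m(|s|/\sqrt m)^m)=O(e^{-m})$. ∎

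## 3. Fourier decay

Generate $G$ in two rounds: take $G^+=G(n,2p)$ and keep each edge with probability $1/2$. For a real function $Q$ of the $x_e$ with $e$ not inside $W$, put
$$\beta(Q)=\mathbb E\,\big|\mathbb E[e^{iQ}\mid G^+]\big|\ \ge\ |\mathbb Ee^{iQ}| .$$
Call $Q$ **biased** if $\beta(Q)\ge\exp(-\Phi^{o(1)})$. Additive constants and $2\pi\mathbb Z$-valued terms do not affect $\beta$, and we discard them freely.

A **noise** is a sum $Z=\sum_Uz_UR_U$ with
$$\sum_U|z_U|\,(\omega(U)/\Psi_U)^{1/2}\le\Phi^{o(1)}.$$
By Lemma 6(a), a noise satisfies $\|Z\|_q\le q^v\Phi^{o(1)}$, uniformly in even $q$.

Pass to a subsequence along which each of the finitely many numbers $n^ap^b$, with $0\le a\le v$ and $0\le b\le h$, is either at most $\Phi^{o(1)}$ or at least $\Phi^{\Omega(1)}$. A nonempty $W$-graph $J$ is **scarce** if $\Psi_J\le\Phi^{o(1)}$. A $W$-graph is **abundant** if it has no scarce subgraph. Abundant graphs have $\omega=1$, and all subgraphs of $H$ are abundant. The **size** of $U$ is the pair $(v(U),e(U))$, ordered lexicographically.

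### Terms of top size

**Lemma 7.** *Fix $\kappa\in(0,1)$ and let $g\to\infty$. Let $\epsilon$ be uniform on $\{\pm1\}^g$, and let $P(\epsilon)$ be a real polynomial of degree at most $h$ with $\|P\|_2\le g^{1/8}$. If $|\cos\theta_j|\le1-\kappa$ for at least $\kappa g$ indices $j$, then*
$$\Big|\mathbb E\exp\Big(i\sum_j\theta_j\epsilon_j+iP(\epsilon)\Big)\Big|\le\exp(-g^{\Omega(1)}).$$

*Proof.* Write $P$ in multilinear form. The influence of an index is the sum of the squared coefficients of the monomials containing it. The influences sum to at most $hg^{1/4}$. So we can choose a set $I$ of $k=\lfloor g^{1/(8h)}\rfloor$ indices, each with $|\cos\theta_j|\le1-\kappa$ and influence $O(g^{-3/4})$.

Write $P=\sum_{A\subseteq I}P_A\prod_{j\in A}\epsilon_j$, where $P_A$ depends on the signs outside $I$. For $A\neq\emptyset$ we have $\|P_A\|_2=O(g^{-3/8})$. Bonami's inequality [OD, Chapter 9] gives $\|P_A\|_q\le q^{h/2}\|P_A\|_2$ for $q\ge2$. Thus, with probability $1-\exp(-g^{\Omega(1)})$, all these $|P_A|$ are at most $g^{-1/4}$. At most $(k+1)^h$ of them are nonzero, so then $\sum_{A\ne\emptyset}|P_A|\le1$.

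Fix such signs outside $I$ and expand $e^{i(P-P_\emptyset)}$ as a power series. Each monomial in the $l$th term involves at most $hl$ signs. The expectation over the signs in $I$ therefore has modulus at most $\sum_l(1-\kappa)^{k-hl}/l!=O((1-\kappa)^k)$. ∎

**Lemma 8.** *Let $Q=\sum_Ua_UY_U+Z$ be biased, where $Z$ is a noise and all graphs in the sum have size at most $\mathbf s$. Then every connected abundant $U$ of size $\mathbf s$ satisfies*
$$\operatorname{dist}(a_U,\,2\pi\mu_U\mathbb Z)\le\Psi_U^{1/2}\Phi^{o(1)}.$$

*Proof.* Let $\theta\in[-\pi,\pi]$ be congruent to $a_U/\mu_U$ modulo $2\pi$. If the conclusion fails, then along a subsequence there are $U$ and a fixed $\gamma\in(0,1)$ such that $\theta^2\Psi_U\ge\Phi^\gamma$, and $\Psi_J\ge\Phi^\gamma$ for all nonempty $J\subseteq U$. We show that $Q$ is not biased.

*Blocks.* Let $g=\lfloor\Phi^{\gamma/(2v)}\rfloor$ and $N=\lfloor n/(2vg)\rfloor$. Choose disjoint sets $V_{u,j}\subset[n]\setminus W$ of size $N$, for free vertices $u$ of $U$ and $1\le j\le g$. For $u\in W$ put $V_{u,j}=\{u\}$. For an edge $f=uu'$ of $U$, a pair between $V_{u,j}$ and $V_{u',j}$ has *type* $f$ and *index* $j$.

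*Thinning.* Given numbers $p_f\in(0,p]$, put $M_J=N^{v(J)}\prod_{f\in E(J)}p_f$. When all $p_f=p$, we have $M_J\ge1$ for every $J\subseteq U$, and $M_U\ge\theta^{-2}$.

Lower the $p_f$ continuously, one at a time, each until some $J\ni f$ has $M_J=1$. All $M_J$ remain at least $1$. Since $M_{A\cup B}M_{A\cap B}=M_AM_B$, the subgraphs with $M_J=1$ are closed under unions. So at the end $M_U=1$. By stopping earlier, we can give $M=M_U$ any value in $[1,\max(1,\theta^{-2})]$ while keeping all $M_J\ge1$.

Declare each pair of type $f$ *active* independently with probability $p_f/p$, and let $B_f$ be the set of active pairs of type $f$. Let $x'$ be a conditionally independent copy of $x$ given $G^+$. Put $\xi_e=x_e-x'_e$ for active $e$, and $\xi_e=0$ otherwise. The $\xi_e$ are independent and symmetric, with $\mathbb P(\xi_e\ne0)=p_f$ for $e$ of type $f$. Define independent, identically distributed integers
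$$D_j=\sum_{\phi:\ \phi(u)\in V_{u,j}}\ \prod_{f\in E(U)}\xi_{\phi(f)}\qquad(1\le j\le g).$$

*Choice of $M$.* We have $\mathbb ED_j^2=M$. Identity (4), with $M_J$ in place of $\Psi_J$, gives $\mathbb ED_j^4\le C_0M^2$ for a constant $C_0\ge1$. If $\theta^2\le1/C_0$, take $M=1/(C_0\theta^2)$. Then
$$\mathbb E(1-\cos\theta D_j)\ge\frac{\theta^2M}2-\frac{C_0\theta^4M^2}{24}=\frac{11}{24C_0}.$$

Otherwise take $M=1$, so that the expected number of nonzero products in $D_j$ is $1$. Given that a specified product is nonzero, each other product is nonzero with probability at most $1/2$. Grouping by the set of shared vertices, these probabilities sum to at most $2^v\max_J M/M_J\le2^v$. By Harris's inequality (decreasing events in a product space are positively correlated), all the other products vanish with conditional probability at least $e^{-2^{v+1}}$. Hence $\mathbb P(|D_j|=1)\ge e^{-2^{v+1}}$.

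In both cases $\mathbb E\sin^2(\theta D_j/2)\ge c$. By Chernoff's bound there is a constant $\kappa>0$ such that, with probability $1-e^{-cg}$,
$$|\cos(\theta D_j/2)|\le1-\kappa\quad\text{for at least $\kappa g$ indices }j.\tag{6}$$

*Decoupling.* Fix an edge $f_1$ of $U$. For $A\subseteq E(U)\setminus\{f_1\}$, let $x^A$ equal $x'$ on $\bigcup_{f\in A}B_f$ and $x$ elsewhere. Put $\Delta Q=\sum_A(-1)^{|A|}Q(x^A)$. Given $G^+$ and the active pairs, the blocks $(x_e)_{e\in B_f}$ are independent. Applying Cauchy–Schwarz once for each $f\ne f_1$ gives
$$\beta(Q)^{2^{e(U)-1}}\le\mathbb E\big|\mathbb E[e^{i\Delta Q}\mid G^+]\big| .$$
Now take independent uniform signs $\epsilon_j$. On the pairs of $B_{f_1}$ with index $j$, use $x$ if $\epsilon_j=1$ and $x'$ if $\epsilon_j=-1$. This does not change the conditional law of $\Delta Q$, so the right side is at most $\mathbb E|\mathbb E_\epsilon e^{i\Delta Q}|$.

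A monomial of $Q-Z$ can contribute a term depending on $\epsilon$ to $\Delta Q$ only if it meets every $B_f$. It then has a vertex in $\bigcup_jV_{u,j}$ for each free vertex $u$. As its size is at most that of $U$, it has exactly one such vertex for each $u$, exactly one edge of each type, and nothing else. So it is a copy of $U$. Since $U$ is connected, all its edges have the same index. Consequently
$$\Delta Q=\text{(terms independent of $\epsilon$)}+\frac{a_U}{2\mu_U}\sum_j\epsilon_jD_j+\Delta Z .$$

Here $\Delta Z$ has degree at most $h$ in $\epsilon$. Each configuration at which $Z$ is evaluated has the law of $G$, so
$$\mathbb E\,\|\Delta Z\|_{L^2(\epsilon)}^q\le(2^h\|Z\|_q)^q .$$
Taking $q$ an even integer near a small power of $\Phi$, we get $\|\Delta Z\|_{L^2(\epsilon)}\le g^{1/8}$ with probability $1-\exp(-\Phi^{\Omega(1)})$. Also $|\cos(a_UD_j/2\mu_U)|=|\cos(\theta D_j/2)|$. By (6) and Lemma 7, $\beta(Q)\le\exp(-\Phi^{\Omega(1)})$. ∎

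### The descent

**Proposition 9.** *Let $F\subseteq K$ be closed subgraphs of $H$, let $W=\emptyset$, and let $Z$ be a noise. Suppose $\Psi_F^{1/2}\Phi^{\Omega(1)}\le|T|\le\Phi^{O(1)}$. Suppose also that either $|T|=o(\Psi_F)$, or $F=K$ and $|T|\le\pi\mu_K$. Then $TY_K+Z$ is not biased.*

*Proof.* The second case is immediate from Lemma 8. In the first case we may take $T>0$; note that $T\ge\Phi^{1/2}$. Suppose that $TY_K+Z$ is biased.

**The invariant.** Let $\mathcal N$ be the family of connected $J\subseteq K$ with an edge and with $\Psi_J\le\Psi_F$. Put $c_J=0$ for $J\notin\mathcal N$. By induction on the number of edges, define $c_J$ on $\mathcal N$ so that
$$\ell(U):=\sum_{J\subseteq U}c_J\qquad(U\subseteq K)$$
satisfies $\ell(U)=\mathbf 1_{U\cong F}$ for $U\in\mathcal N$. Both $c_J$ and $\ell(U)$ are bounded and invariant under isomorphism. We need three properties:

- $\ell$ is additive over components, because the members of $\mathcal N$ are connected.
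- $\ell(U)=0$ if $U$ is connected and $\Psi_U<\Psi_F$, by construction.
- $\ell(K)\ge1$.

To prove the third, let $\mathcal C$ be the family of closed members of $\mathcal N$. By downward induction, define weights $w_A$ on $\mathcal C$ such that $\sum_{A\in\mathcal C,\,A\supseteq J}w_A=1$ for every $J\in\mathcal C$. The same identity then holds for every $J\in\mathcal N$. Indeed, by Lemma 5, $\bar J\in\mathcal C$, and $J$ and $\bar J$ lie in the same closed subgraphs. Hence
$$\ell(K)=\sum_{J\in\mathcal N}c_J=\sum_{A\in\mathcal C}w_A\ell(A)=\sum_{A\in\mathcal C,\ A\cong F}w_A .$$
A closed copy of $F$ is maximal in $\mathcal N$, so it has weight $1$. Thus $\ell(K)\geq1$.

**The class of functions.** Call a set $W$ and a function
$$Q=\underbrace{\sum_{U\subseteq K}a_UY_U}_{\text{main terms}}+\underbrace{\sum_Ua'_UY_U}_{\text{error terms}}+Z$$
*admissible* if

1. $|W|\le\Phi^{o(1)}$, $Z$ is a noise, and $Q$ is biased;
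2. $\sum|a_U|=O(T)$ and $\sum a_U\ell(U)=(\ell(K)+o(1))T$;
3. the *weight* $\sum|a'_U|\,\omega(U)$ of the error terms is at most $T\Phi^{-\Omega(1)}$.

The original function is admissible. An error term whose graph is a subgraph of $K$ can be merged into the main terms. We do this after each step, so that each graph has one coefficient.

Suppose that all main and error terms of an admissible $Q$ have size at most $\mathbf s$. In three steps we construct an admissible function in which they all have size less than $\mathbf s$. There are boundedly many sizes, so after boundedly many rounds no nonconstant main terms remain. This contradicts condition 2.

**Step 1: removing terms of size $\mathbf s$ that are not abundant.** A *packing* is a set of copies of scarce $W$-graphs with pairwise disjoint sets of free vertices. The expected number $\Lambda$ of copies of scarce graphs in $G^+$ is at most $\Phi^{o(1)}$. The members of a packing are edge-disjoint, so
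$$\sum_{|\mathcal J|=k}\mathbb P(\mathcal J\subseteq G^+)\le\Lambda^k/k! .$$

For a packing $\mathcal J$, let $W'$ be $W$ together with the vertices of $\mathcal J$. Form $Q_{\mathcal J}$ from $Q$ as follows: in each $Y_U$ with $U$ non-abundant of size $\mathbf s$, delete the monomials whose free vertices avoid $W'$. If $\mathcal J$ is a maximal packing in $G^+$, these monomials vanish, and so $Q=Q_{\mathcal J}$. Hence
$$\beta(Q)\le\sum_{\mathcal J}\mathbb E\Big[\mathbf 1_{\mathcal J\subseteq G^+}\big|\mathbb E[e^{iQ_{\mathcal J}}\mid G^+]\big|\Big]\le\sum_{\mathcal J}\mathbb P(\mathcal J\subseteq G^+)\max_y\beta(Q_{\mathcal J}^y).$$
Here $Q^y_{\mathcal J}$ is obtained by fixing the variables inside $W'$ to the values $y$. The second inequality holds because the event $\mathcal J\subseteq G^+$ depends only on pairs inside $W'$.

Packings with more than $\lceil2e\Lambda+\log_2(2/\beta(Q))\rceil\le\Phi^{o(1)}$ members contribute at most $\beta(Q)/2$. So there are $\mathcal J$ and $y$ with $|W'|\le\Phi^{o(1)}$ and $\beta(Q^y_{\mathcal J})\ge e^{-\Lambda}\beta(Q)/2$. This function is biased.

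We rewrite it in terms of $W'$-graphs. Split the average defining $Y_U$ or $R_U$ according to the set $S$ of free vertices sent into $W'$, and their images. There are at most $\Phi^{o(1)}$ choices.

The choice $S=\emptyset$ reproduces the term, multiplied by $1-O(|W'|/n)$, unless it was deleted.

For $S\ne\emptyset$, let $J$ be the subgraph of $U$ induced on $S\cup W$. We obtain $O(1/\Psi_J)$ times $Y_{U'}$ or $R_{U'}$, where the $W'$-graph $U'$ has fewer free vertices and
$$\Psi_{U'}=\frac{\Psi_U}{\Psi_J},\qquad \frac{\omega(U')}{\Psi_J}=\max_{J\subseteq J'\subseteq U}\frac1{\Psi_{J'}}\le\omega(U).$$
So the weight of the error terms grows by a factor at most $\Phi^{o(1)}$. The noise remains a noise, since
$$\Psi_J^{-1}(\omega(U')/\Psi_{U'})^{1/2}\le(\omega(U)/\Psi_U)^{1/2}.$$
For a main term, the displayed maximum is at most $\Phi^{-1/2}$ by (2). Its parts with $S\ne\emptyset$ thus have weight at most $T\Phi^{-1/2+o(1)}$, and we count them as error terms. The result is admissible.

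**Step 2: removing disconnected terms of size $\mathbf s$.** Let $aY_U$ be such a term, with $U=U_1\sqcup U_2$. After Step 1, $U$ is abundant. Distinguishing the overlaps of two injections gives
$$Y_{U_1}Y_{U_2}=(1-O(1/n))\,Y_U+\sum_\Gamma O(1/\Psi_I)\,Y_\Gamma,$$
where $\Gamma$ runs over the gluings of $U_1$ and $U_2$ along a nonempty common part $I$. Each $\Gamma$ has fewer free vertices than $U$. For $J\subseteq\Gamma$, abundance of $U_1$ and $U_2$ gives
$$\Psi_J\Psi_I=\Psi_{J\cap U_1}\,\Psi_{(J\cap U_2)\cup I}\ge\Phi^{\Omega(1)}.$$
Thus $\omega(\Gamma)/\Psi_I\le\Phi^{-\Omega(1)}$. Put $y_j=Y_{U_j}-1$. Up to a constant,
$$aY_U=aY_{U_1}+aY_{U_2}+\tau y_1y_2+\big(\text{terms of smaller size, of weight}\le T\Phi^{-\Omega(1)}\big),\tag{7}$$
where $\tau=a(1+O(1/n))=O(T)$.

It remains to linearise $\tau y_1y_2$. By (3) and Lemma 6(a), there is a fixed $\gamma\in(0,1/6)$ such that $|y_1|,|y_2|\le\eta:=\Phi^{-\gamma}$ with probability $1-\exp(-\Phi^{\Omega(1)})$.

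Fix an even function $\psi:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, whose inverse Fourier transform $\check\psi$ satisfies $|\check\psi(s)|\le Ce^{-\sqrt{|s|}}$. For example, convolve $\mathbf 1_{[-3/2,3/2]}$ with the uniform laws on $[-cj^{-3/2},cj^{-3/2}]$ for all $j\ge1$, with $c$ small. Let $b=CT\eta\ge|\tau|\eta$, so that $b\eta\ge\Phi^{\Omega(1)}$. For $|y_1|,|y_2|\le\eta$,
$$\begin{aligned}e^{i\tau y_1y_2}&=\int_{\mathbb R} b\,\check\psi(b(y_1-s))\,e^{i\tau sy_2}\,ds\\&=\frac1{2\pi}\int_{|s|\le2\eta}\int_{|r|\le2b}\psi(r/b)\,e^{-irs}\,e^{i(ry_1+\tau sy_2)}\,dr\,ds+O\big(\exp(-\Phi^{\Omega(1)})\big).\end{aligned}$$
The double integral is a superposition of functions $e^{i(r_1y_1+r_2y_2)}$ with $|r_1|,|r_2|=O(T\eta)$. Its total mass is $O(T)\le\Phi^{O(1)}$.

Multiply these representations over the at most $\Phi^{o(1)}$ disconnected terms of size $\mathbf s$. The resulting superposition has total mass at most $\exp(\Phi^{o(1)})$. It approximates $\prod e^{i\tau y_1y_2}$ in $L^1$ to within $\exp(-\Phi^{\Omega(1)})$, since on the exceptional event it is bounded by its mass.

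By the triangle inequality, we can therefore replace every $\tau y_1y_2$ by some $r_1y_1+r_2y_2$ and keep the function biased. These new terms have total weight at most $T\Phi^{-\Omega(1)}$. In (7), we count $aY_{U_1}+aY_{U_2}$ as main terms if $aY_U$ was a main term, and as error terms otherwise. Since $\ell$ is additive and $\omega(U_1)=\omega(U_2)=1$, the result is admissible.

**Step 3: removing the remaining terms of size $\mathbf s$.** Every remaining term $aY_U$ of size $\mathbf s$ is connected and abundant. By Lemma 8,
$$a=2\pi k\mu_U+\rho,\qquad k\in\mathbb Z,\quad|\rho|\le|a|,\quad|\rho|\le\Psi_U^{1/2}\Phi^{o(1)} .$$
Discard the $2\pi\mathbb Z$-valued term $2\pi k\mu_UY_U$, and add $\rho R_U$ to $Z$, which remains a noise. By (3), what is left is
$$\rho(Y_U-R_U)=-\rho\sum_{J\subsetneq U}(-1)^{e(U)-e(J)}Y_J .$$
These are abundant terms of smaller size. We count them as main or error terms according to the status of $aY_U$. Thus $\sum|a_U|$ and the weight grow by at most a constant factor.

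For a main term, Möbius inversion gives $\sum_{J\subseteq U}(-1)^{e(U)-e(J)}\ell(J)=c_U$. So the sum $\sum a_U\ell(U)$ changes by
$$-(a-\rho)\ell(U)-\rho\,c_U .$$
If $a\ne\rho$, then $\pi\mu_U\le|a|=O(T)=o(\Psi_F)$, so $\ell(U)=0$. If $c_U\neq0$, then $\Psi_U\le\Psi_F$, so $|\rho|\le\Psi_F^{1/2}\Phi^{o(1)}=o(T)$. The change is therefore $o(T)$, and the result is admissible. This completes the descent. ∎

**Corollary 10.** *Suppose $\Psi_H\le\Phi^{O(1)}$, and let $K$ be closed. Let $L_i<\dots<L_{i'}=\Psi_K$, with $i\le i'$, be consecutive levels, each attained by a closed subgraph contained in $K$. Suppose $L_{k+1}\le L_k^2\Phi^{-\Omega(1)}$ for $i\le k<i'$. If $Z$ is a noise and $L_i^{1/2}\Phi^{\Omega(1)}\le|T|\le\pi\mu_K$, then $TY_K+Z$ is not biased.*

*Proof.* For small fixed $\delta>0$, the range of $|T|$ is covered by the intervals $[L_k^{1/2}\Phi^\delta,L_k\Phi^{-\delta}]$ for $i\le k<i'$, together with $[\Psi_K^{1/2}\Phi^\delta,\pi\mu_K]$. Pass to a subsequence on which $|T|$ stays in one of them and apply Proposition 9. ∎

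## 4. Expansions of every order

**Proof of Theorem 1.** There are boundedly many levels, so (1) implies that $\Psi_H$ and $\sigma$ are at most $\Phi^{O(1)}$. Take $\gamma$ and $m$ from Lemma 6(c). Since $tX=t\mu Y_H$ and $\mu/\sigma\asymp L_1^{1/2}$,
$$\sup_{\Phi^\gamma/\sigma\le|t|\le\pi}|\mathbb Ee^{itX}|\le\exp(-\Phi^{\Omega(1)}).\tag{8}$$
Otherwise $tX$ would be biased along some subsequence of such $t$, contrary to Corollary 10 with $K=H$.

For $|z|<1$ define
$$\Theta(z)=\lambda\big(\log(1+z)-z\big)+\sum_{j=2}^m\frac{\kappa_j(X)}{j!}\log^j(1+z).$$
The Taylor coefficients of $e^{\Theta}$ up to order $m$ are the $b_s$.

The series of $\Theta$ starts with $\frac12(\sigma^2-\lambda)z^2$, and this coefficient is $O(1)=O(\sigma^2\Phi^{-1})$. For fixed $j\ge3$, the coefficient of $z^j$ is $O(\sigma^j\Phi^{-(j-2)/2})$, by Lemma 6(b) and $\sigma\ge c\Phi^{1/2}$. In each case the exponent of $1/\Phi$ lies in $\frac12\mathbb Z$ and is at least $j/6$. Exponentiating gives, for fixed $s$,
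$$b_s=O\big(\sigma^s\Phi^{-\lceil s/3\rceil/2}\big).\tag{9}$$

On the disc $|z|\le\sqrt m/(2\sigma)$, Lemma 6(c) gives $\Theta(z)=O(|z|^2+\lambda|z|^3+\Phi^{-\gamma})=O(1)$. By Cauchy's estimate, for fixed $R$ and $|z|\le\Phi^\gamma/\sigma$,
$$e^{\Theta(z)}=\sum_{s\le R}b_sz^s+O(\Phi^{-\gamma R/2}).$$

Put $z=e^{it}-1$, so that $|e^{\lambda z}|=e^{-\lambda|z|^2/2}$. For $|t|\le\Phi^\gamma/\sigma$, Lemma 6(c) says that $\mathbb Ee^{itX}=e^{idt+\lambda z+\Theta(z)}+O(e^{-m})$. For the other $t\in[-\pi,\pi]$, both $\mathbb Ee^{itX}$ and $\widehat\nu_R(t)$ have modulus at most $\exp(-\Phi^{\Omega(1)})$, by (8) and (9). Fourier inversion now gives
$$\sup_k|\mathbb P(X=k)-\nu_R(k)|=O(\Phi^{-\gamma R/2}).$$

Fix $A\ge r+1$. Outside the window $|k-\mu|\le\sigma\Phi^A$, the law of $X$ has mass at most $\Phi^{-2A}$. The mass of $|\nu_R|$ there is $O(\sigma^R)$ times a Poisson tail of size $\exp(-\Phi^{\Omega(1)})$. Since $\sigma\le\Phi^{O(1)}$, a sufficiently large fixed $R>r$ makes both quantities in the theorem $O(\Phi^{-A})$, with $\nu_R$ in place of $\nu_r$.

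Finally, for $s\geq1$ consider the measure with Fourier transform $z^se^{\lambda z}$. It is the $s$-fold convolution of the first difference of the Poisson law with mean $\lambda/s$. By unimodality, that difference has $\ell^1$ norm $O(1/\sigma)$. So the measure has $\ell^1$ norm $O(\sigma^{-s})$. By Fourier inversion, its supremum norm is $O(\sigma^{-s-1})$. Together with (9), this bounds $\nu_R-\nu_r$ as required.

The last assertion follows from the case $r=0$ and the local limit theorem for the Poisson law, which has error $O(1/\sigma)$. ∎

**Proof of Corollary 2.** Given consecutive levels $L_i<L_{i+1}$, let $K$ be maximal under inclusion among closed subgraphs with $\Psi_K\le L_i$. By Lemma 5, every connected $J\supsetneq K$ has $\Psi_J\ge L_{i+1}$. Closed subgraphs are induced and $K\ne H$, so there is an edge $uu'$ with $u\in K$ and $u'\notin K$. Adding it to $K$ gives
$$L_{i+1}\le np\,L_i.\tag{10}$$

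(a) The first claim follows from (10) and $L_i\ge\Phi$. If $p\ge n^{-1/m_2(H)}$, then $\Phi=n^2p\ge(np)^2$.

(b) If $H$ has at most one cycle, then $\Psi_J\ge(np)^{v(J)}$ for every $J$. So either $np\le1$ or $\Phi\ge(np)^2$, and (a) applies.

Some connected subgraph has $\Psi=\Phi$. If $H$ is edge-transitive, we can choose such a subgraph $J$ containing the edge $uu'$. If $H$ is vertex-transitive, we can choose it to contain $u'$.

If $J$ meets $K$, then (2) gives $L_{i+1}\le\Psi_{K\cup J}\le L_i\Phi^{1/2}\le L_i^2\Phi^{-1/2}$.

Otherwise, joining $K$ to $J$ by $uu'$ gives $L_{i+1}\le pL_i^2$. If $\Phi\ge n^{3/2}$, then (a) applies. If not, then $n^2p^h\le\Phi<n^{3/2}$. Hence $p\le n^{-1/(2h)}\le\Phi^{-1/(4h)}$, and (1) follows.

(c) For small $\delta$, every nonempty proper subgraph $J$ has $\Psi_J>\Psi_H$. So there is only one level. ∎

## 5. Counterexamples

**Lemma 11.** *Let $K\subsetneq H$ have an edge and no isolated vertices. Suppose that $\Psi_K^2=o(\Psi_J)$ for every $J\subseteq H$ with an edge outside $K$. Then $\sigma\max_k\mathbb P(X=k)\to\infty$ and $d_{\rm TV}(X,\nu_0)\to1$.*

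*Proof.* Let $w=\mu/\mu_K$. Taking $J=H$ shows that $w\to\infty$. Since $\Psi_K\ge\Phi$, we also have $w=o(\sigma)$. By (3),
$$X-w\cdot\mu_KY_K=\mu\sum_{J\not\subseteq K}R_J,$$
and the right side has $L^2$ norm $o(w)$.

As $\mu_KY_K$ is an integer, $X$ lies with probability $1-o(1)$ in a set $A$ of integers within distance $o(w)$ of $w\mathbb Z$. For each fixed $C$, the set $A$ has $o(\sigma)$ elements in $[\mu-C\sigma,\mu+C\sigma]$. Both claims follow from Chebyshev's inequality and $\max_k\nu_0(k)=O(1/\sigma)$. ∎

**Proof of Theorem 3.** (a) The function $f(J)=v(J)-e(J)/m(H)$ is nonnegative and satisfies $f(A\cup B)+f(A\cap B)=f(A)+f(B)$. So the union $K$ of all subgraphs with $f=0$ also has $f(K)=0$. It has an edge and no isolated vertices, and $K\ne H$ because $H$ is unbalanced. There is a constant $c>0$ with $f(J)\ge c$ for all $J\not\subseteq K$.

In the stated range of $p$, we have $\Psi_K\le n^{\delta h}$ and $\Psi_J\ge n^c$ for all such $J$. Lemma 11 applies if $2\delta h<c$.

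(b) Let $K$ be $K_7$ minus an edge $xy$. Take the graph on $\mathbb Z/100\mathbb Z$ in which vertices at cyclic distance $1$, $2$ or $3$ are adjacent. It is $6$-edge-connected, by Mader's theorem [Ma] that the edge-connectivity of a connected vertex-transitive graph equals its degree. Delete one edge $x'y'$ from it to obtain a graph $B$. Let $H$ be $K\sqcup B$ together with the edges $xx'$ and $yy'$. Then $H$ is connected and $6$-regular.

At $p=n^{-0.33}\gg n^{-1/3}$ we have $\Psi_J=n^{v(J)-0.33e(J)}$, so $\Psi_K^2=n^{0.8}$. A subgraph $J$ with an edge outside $K$ contains a vertex of $B$. There are two cases.

- If $J$ contains all vertices of $B$, then $e(J)\le3v(J)$ gives $\Psi_J\ge n^{v(J)/100}\ge n$.
- Otherwise at least five edges of $B$ leave $V(J)$. Then $6v(J)-2e(J)\ge5$, so $\Psi_J\ge n^{5/6}$.

Lemma 11 applies. ∎

## 6. The exact criterion

Call a step $L_i<L_{i+1}$ **critical** if $L_{i+1}\ge L_i^2\Phi^{-o(1)}$.

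**Lemma 12.** *Let $H$ be single-cored and let $L_i<L_{i+1}$ be critical. Then there is a closed $K$ with $\Psi_K=L_i$ that contains every closed subgraph of level at most $L_i$, and none of higher level. Every edge set $J\not\subseteq K$ has $\Psi_J\ge L_{i+1}$. If $J$ is also disconnected, then $\Psi_J\ge L_{i+1}\Phi$.*

*Proof.* Call a closed subgraph *low* if its level is at most $L_i$. By Lemma 5, every connected subgraph with an edge and with $\Psi<L_{i+1}$ lies in a low subgraph. If two low subgraphs share a vertex, their union has $\Psi\le L_i^2\Phi^{-1/2}<L_{i+1}$. Hence the maximal low subgraphs are vertex-disjoint.

Let $K$ be one of them. By (10),
$$np\ge L_{i+1}/L_i\ge\Psi_K^{1-o(1)}.$$
This forces $e(K)>v(K)$, since otherwise $\Psi_K\ge(np)^2$. It also gives $n^2p^h\le\Psi_K\le n^{1+o(1)}$, so $p\le\Phi^{-\Omega(1)}$.

Two maximal low subgraphs cannot be joined by an edge. Together with that edge they would form a connected graph with $\Psi\le pL_i^2<L_{i+1}$, contradicting maximality. Since $H$ is single-cored, $K$ is the only maximal low subgraph.

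A closed $F\subseteq K$ has $\Psi_F\le\Psi_K$. So $\Psi_K=L_i$, and $K$ contains no closed subgraph of higher level. Finally, a component of $J$ not contained in $K$ has $\Psi\ge L_{i+1}$, and every other component has $\Psi\ge\Phi$. ∎

**Proof of Theorem 4.** *Necessity.* Suppose that $L_{i+1}\ge cL_i^2$ along a subsequence, and take $K$ from Lemma 12. Put $t_0=2\pi\mu_K/\mu$. Then $t_0\to0$ and $t_0\sigma\to\infty$, so $\widehat\nu_0(t_0)\to0$. On the other hand,
$$t_0X\equiv2\pi\mu_K\sum_{J\not\subseteq K}R_J\pmod{2\pi}.$$
The right side has bounded variance, and its disconnected terms have variance $o(1)$. By Lemma 6(c), $|\mathbb Ee^{it_0X}|$ is bounded away from zero. Hence $d_{\rm TV}(X,\nu_0)\not\to0$. But the LCLT and Chebyshev's inequality would imply $d_{\rm TV}(X,\nu_0)\to0$.

*Sufficiency.* The hypothesis gives $\Psi_H\le\Phi^{O(1)}$. It is enough to prove the LCLT along some subsequence of any given subsequence. So assume that the closed subgraphs and their ordering by level do not depend on $n$. Assume also that each step is either critical or satisfies $L_{i+1}\le L_i^2\Phi^{-\Omega(1)}$.

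The critical steps give closed subgraphs $K_1\subset\dots\subset K_q$, by Lemma 12. Let $B_j$ be the level following $\Psi_{K_j}$. Put $K_0=\emptyset$, $B_0=\Phi$ and $K_{q+1}=H$. For $1\le j\le q$,
$$B_j=o(\mu_{K_j}^2),\qquad B_j\ge\Psi_{K_j}^2\Phi^{-o(1)}\ge B_{j-1}\Phi^{1-o(1)}.\tag{11}$$

Given $|t|\le\pi$, put $T_{q+1}=t\mu$. For $j=q,\dots,1$ write
$$T_{j+1}=2\pi k_j\mu_{K_j}+T_j,\qquad k_j\in\mathbb Z,\quad-\pi\mu_{K_j}<T_j\le\pi\mu_{K_j}.$$
Since each $\mu_{K_j}Y_{K_j}$ is an integer, for every $0\le j\le q$ we have
$$tX\equiv T_{j+1}Y_{K_{j+1}}+\sum_{l=j+1}^qT_{l+1}(Y_{K_{l+1}}-Y_{K_l})\pmod{2\pi}.\tag{12}$$

We claim that if $tX$ is biased along a subsequence, then $|T_{j+1}|\le B_j^{1/2}\Phi^{o(1)}$ for all $j$ along it. Use downward induction on $j$. The bounds for $l>j$, together with (3) and Lemma 12, show that the sum in (12) is a noise. The levels from $B_j$ to $\Psi_{K_{j+1}}$ are attained inside $K_{j+1}$, and no step between them is critical. Corollary 10 gives the bound for $j$.

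Fix a small $\delta>0$. By the claim, $|\mathbb Ee^{itX}|\le\exp(-\Phi^{\Omega(1)})=o(1/\sigma)$ uniformly for $t\in[-\pi,\pi]$ outside
$$\mathcal M=\{t:\ |T_{j+1}|\le B_j^{1/2}\Phi^\delta\text{ for }0\le j\le q\}.$$

Let $t\in\mathcal M$. Modulo $2\pi$ and a constant,
$$tX\equiv\sum_{j=0}^qT_{j+1}\sum_{J\subseteq K_{j+1},\ J\not\subseteq K_j}R_J .$$
Delete the terms with $\Psi_J>B_j\Phi^{1/2}$, at a cost of $O(\Phi^{\delta-1/4})$ in $L^2$. The remaining $J$ are connected, and for each $j$ one of them has $\Psi_J=B_j$. By (11), no isomorphism type occurs for two values of $j$. The remaining sum therefore has variance $\asymp\sum_jT_{j+1}^2/B_j=O(\Phi^{2\delta})$.

Since $|T_{j+1}|\ge\pi|k_j|\mu_{K_j}$, Lemma 6(c) gives
$$|\mathbb Ee^{itX}|\le\exp\Big(-c\frac{T_1^2}\Phi-c\sum_{j=1}^q\frac{k_j^2\mu_{K_j}^2}{B_j}\Big)+O(\Phi^{-c})\qquad(t\in\mathcal M),\tag{13}$$
where $c>0$ does not depend on the sufficiently small $\delta$.

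Now $t\mu=T_1+2\pi\sum_jk_j\mu_{K_j}$. On $\mathcal M$ we have $|T_1|\le\Phi^{1/2+\delta}$ and $|k_j|\le\Phi^\delta$. So $\mathcal M$ has measure $O(\Phi^{(q+1)\delta}/\sigma)$. For small $\delta$, the error term in (13) thus integrates to $o(1/\sigma)$.

Over the part of $\mathcal M$ where $(k_1,\dots,k_q)\neq0$, the first term integrates to at most
$$\frac C\sigma\sum_{k\in\mathbb Z^q\setminus\{0\}}\exp\Big(-c\sum_j k_j^2\mu_{K_j}^2/B_j\Big),$$
which is $o(1/\sigma)$ by (11). Where all $k_j$ vanish, the first term is at most $e^{-c\sigma^2t^2}$. Hence
$$\lim_{A\to\infty}\limsup_{n\to\infty}\ \sigma\int_{A/\sigma\le|t|\le\pi}|\mathbb Ee^{itX}|\,dt=0 .$$
Lemma 6(c) handles $|t|\le A/\sigma$, and Fourier inversion gives the LCLT. ∎

**The example.** Let $H$ be $K_4$ with a pendant edge, so that $\Phi=\min(n^2p,n^4p^6)$. If $p\gg n^{-3/5}$, then $np=o(\Phi)$, and (10) gives $L_{i+1}=o(L_i^2)$.

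If $n^{-2/3}\ll p=O(n^{-3/5})$, then $\Psi_H=O(n^{4/5})$, while every connected induced subgraph other than $K_4$ and $H$ has $\Psi\ge n$. So the levels are $L_1=n^4p^6$ and $L_2=n^5p^7$, and $L_2/L_1^2=(n^3p^5)^{-1}$ is bounded away from zero. By Theorem 4, the LCLT holds exactly when $p\gg n^{-3/5}$.
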